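\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\C}{\mathbb C}
\numberwithin{equation}{section}

\begin{document}
\title[Compactness by bounded changes of the weight]{Compactness of the solution operator to $\dbar$ by bounded changes of the weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Haslinger and Helffer on compactness of the canonical solution operator to $\dbar$ in weighted $L^2$-spaces: the characterization in one variable and the sufficient condition on the Levi matrix in $\C^n$. In both cases compactness is obtained by adding a bounded function to the weight and using the minimality of the canonical solution. The only tools are H\"ormander's existence theorem and Rellich's lemma.
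\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

On a bounded pseudoconvex domain the equation $\dbar u=f$ has an $L^2$ solution for every closed $L^2$ form $f$. The solution of least norm defines the canonical solution operator, whose compactness is closely tied to that of the $\dbar$-Neumann operator (see the survey \cite{FS}). Catlin \cite{Ca} showed that compactness holds if there are uniformly bounded plurisubharmonic functions with arbitrarily large Levi matrix at the boundary. This is his property (P).

\subsection{The case of weighted spaces on $\C^n$}

For a real function $\varphi\in\mathcal C^2(\C^n)$, let $L^2(\C^n,\varphi)$ and $L^2_{(0,1)}(\C^n,\varphi)$ be the spaces of functions and of $(0,1)$-forms for which
$$\|u\|_\varphi^2=\int_{\C^n}|u|^2e^{-2\varphi}\,dm<\infty ,$$
where $dm$ is Lebesgue measure. Let $\lambda_\varphi(z)$ be the lowest eigenvalue of the Levi matrix $(\partial^2\varphi/\partial z_j\partial\overline z_k)_{jk}$, and let $S$ be the canonical solution operator for the norm $\|\cdot\|_\varphi$.

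Haslinger and Helffer \cite{HaHe} proved two compactness theorems for $S$. In one variable, if $\Delta\varphi$ is in the reverse H\"older class $B_2$, then $S$ is compact exactly when the integral of $\Delta\varphi$ over the unit disc centered at $z$ tends to infinity with $|z|$ \cite[Theorem 2.3]{HaHe}. Their proof passes to a magnetic Schr\"odinger operator. It then uses two theorems of Iwatsuka, a diamagnetic comparison and an improved Fefferman--Phong inequality. Marzo and Ortega-Cerd\`a \cite{MO} extended the result to doubling measures by means of pointwise estimates for the Bergman kernel and for the kernel of $S$.

In any dimension, $S$ is compact if $\varphi$ is plurisubharmonic and $\lambda_\varphi\to+\infty$ \cite[Theorem 5.2]{HaHe}. The original proof uses Persson's theorem, unique continuation and a criterion for compact resolvent. Gansberger and Haslinger \cite{GaHa}, who call this the main result of \cite{HaHe}, replaced the spectral theory by compactness estimates in weighted Sobolev spaces. Their argument was shortened in \cite{Has}; see also \cite[Section 2]{Ga2}. These proofs construct the $\dbar$-Neumann operator, embed the domain of its Dirichlet form compactly by G\aa rding's inequality and a bound at infinity, and then return to $S$.

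Here we prove both theorems, as Theorems \ref{one} and \ref{several}, working with $S$ alone. We start from H\"ormander's existence theorem. Its proof rests on the same integration by parts as the papers above, but it says nothing about compactness. To get compactness we compare $Sf$ with one other solution, obtained by cutting $Sf$ off and solving again near infinity. This gives the criterion of Section 2. Sections 3 and 4 apply it and are independent of each other. The necessity part in one variable is proved with an explicit test function, and it holds for every subharmonic $\mathcal C^2$ weight.

Several ingredients are borrowed. The hypothesis of our criterion is property (P) at infinity; Catlin's idea was carried over to unbounded domains in \cite{Ga1}. Changing the weight on a compact set is taken from \cite{GaHa}, and Rellich's lemma is combined with a bound at infinity in \cite{GaHa,Ga2}. The averaging kernel of Section 3 comes from Berndtsson and Ortega-Cerd\`a \cite{BO}, and doubling weights are regularized by bounded changes in \cite[Theorem 14]{MMO}. We average only a bounded part of $\Delta\varphi$, so that no estimate of a singular potential is needed. Test functions built from the solution of a Dirichlet problem are familiar for the Pauli operator (see for example \cite{El}).

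\section{About a general criterion of compactness}

Derivatives are taken in the sense of distributions. We say that $S$ \emph{exists} if for every $\dbar$-closed $f\in L^2_{(0,1)}(\C^n,\varphi)$ the equation $\dbar u=f$ has a solution in $L^2(\C^n,\varphi)$. Then $Sf$ is the solution of least norm. It is the solution orthogonal to the entire functions in $L^2(\C^n,\varphi)$, so $S$ is linear. The statement that $S$ is compact will always include its existence.

We use two classical results.

\medskip\noindent
\textbf{H\"ormander's theorem} \cite[Lemma 4.4.1]{H}. \emph{Let $\Phi\in\mathcal C^2(\C^n)$ satisfy $\lambda_\Phi>0$ everywhere. If $g\in L^2_{(0,1)}(\C^n,\Phi)$ is closed and $\|\lambda_\Phi^{-1/2}g\|_\Phi<\infty$, then $\dbar u=g$ has a solution with $\|u\|_\Phi\le\|\lambda_\Phi^{-1/2}g\|_\Phi$.}

\medskip\noindent
\textbf{Rellich's lemma.} \emph{A bounded sequence in the Sobolev space $H^1(\C^n)$ with supports in a fixed ball is relatively compact in $L^2(\C^n)$.}

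\begin{prop}\label{crit}
Let $\varphi\in\mathcal C^2(\C^n)$. Suppose that there is a constant $L$ such that for every $M>0$ one can find $\psi\in\mathcal C^2(\C^n)$ with
$$|\psi|\le L,\qquad \lambda_{\varphi+\psi}>0\ \text{ on }\C^n,\qquad \lambda_{\varphi+\psi}\ge M\ \text{ outside a ball}.$$
Then $S$ is compact.
\end{prop}

\begin{proof}
Fix $M$ and $\psi$, and put $\mu=\lambda_{\varphi+\psi}$. Since $\mu$ is continuous, $\inf\mu>0$. The norms $\|\cdot\|_\varphi$ and $\|\cdot\|_{\varphi+\psi}$ differ by a factor of at most $e^L$. Hence H\"ormander's theorem for $\varphi+\psi$ shows that $S$ exists and that
\begin{equation}\label{horm}
\|Sg\|_\varphi\le e^{2L}\,\|\mu^{-1/2}g\|_\varphi
\end{equation}
for all closed $g\in L^2_{(0,1)}(\C^n,\varphi)$. In particular $S$ is bounded.

Let $f_j$ be closed forms with $\|f_j\|_\varphi\le1$ that tend weakly to $0$. Then $u_j=Sf_j$ tends weakly to $0$, and we have to show that $\|u_j\|_\varphi\to0$. For any $\chi\in\mathcal C_0^\infty(\C^n)$, both $\chi u_j$ and $\dbar(\chi u_j)$ are bounded in $L^2$. Plancherel's identity $\|\nabla w\|_{L^2}=2\|\dbar w\|_{L^2}$ shows that $\chi u_j$ is bounded in $H^1$. By Rellich's lemma, therefore, $u_j\to0$ in $L^2_{\rm loc}$.

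Now take $0\le\chi\le1$, with $\chi=1$ on a ball outside which $\mu\ge M$. The form
$$g_j=\dbar\big((1-\chi)u_j\big)=(1-\chi)f_j-u_j\,\dbar\chi$$
is closed, and $\chi u_j+Sg_j$ is another solution of $\dbar u=f_j$. By the minimality of $u_j$ and \eqref{horm},
$$\|u_j\|_\varphi\le\|\chi u_j\|_\varphi+e^{2L}\|\mu^{-1/2}u_j\,\dbar\chi\|_\varphi+e^{2L}M^{-1/2}.$$
The first two terms on the right tend to $0$. So $\limsup\|u_j\|_\varphi\le e^{2L}M^{-1/2}$, and $M$ is arbitrary.
\end{proof}

\section{The case of one complex variable}

For $n=1$ every $(0,1)$-form is closed, and we identify it with its coefficient. Also $\lambda_\varphi=\Delta\varphi/4$. Let $B(z,r)$ be the disc with center $z$ and radius $r$, and let $A_rF(z)$ be the mean value of a function $F$ over this disc. We write
$$V=\Delta\varphi,\qquad \nu_r(z)=\int_{B(z,r)}V\,dm .$$
The condition $V\in B_2(\mathbb R^2)$ means that $V>0$ almost everywhere and that, for some $K\ge1$,
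\begin{equation}\label{B2}
A_r(V^2)\le K^2(A_rV)^2\quad\text{on $\C$, for all } r>0 .
\end{equation}

The changes of weight will be made with the kernel
$$k_r(z)=\frac1{2\pi}\Big(\log\frac r{|z|}-\frac12+\frac{|z|^2}{2r^2}\Big)\quad\text{for }|z|<r,$$
extended by $0$. This function and its gradient vanish on $|z|=r$, and direct computation gives
\begin{equation}\label{kernel}
k_r\ge0,\qquad \int k_r\,dm=\frac{r^2}8,\qquad \Delta k_r=\frac{1}{\pi r^2}\,\mathbf 1_{B(0,r)}-\delta_0 .
\end{equation}
So adding $k_r*W$ to the weight removes $W$ from the Laplacian and puts back its average $A_rW$. The next lemma records this, with the smoothness that Proposition \ref{crit} requires.

\begin{lemma}\label{average}
Let $W$ be continuous, with $0\le W\le V$, $k_r*W\le L$ and $\inf A_rW>0$. Then there is $\psi\in\mathcal C^\infty(\C)$ with $|\psi|\le L+1$ and $\Delta(\varphi+\psi)\ge\frac12A_rW$.
\end{lemma}

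\begin{proof}
Let $\varepsilon=\min(8r^{-2},\frac14\inf A_rW)$. By a partition of unity, choose a smooth real function $\widetilde W$ with $|\widetilde W-W|\le\varepsilon$, and put $\psi=k_r*\widetilde W$. By \eqref{kernel}, $|\psi|\le L+1$ and
$$\Delta(\varphi+\psi)=V-\widetilde W+A_r\widetilde W\ge A_rW-2\varepsilon\ge\tfrac12A_rW.\qedhere$$
\end{proof}

\begin{theorem}\label{one}
Let $\varphi$ be a subharmonic $\mathcal C^2$-function on $\C$. If $S$ is compact, then
\begin{equation}\label{flux}
\lim_{|z|\to\infty}\int_{B(z,1)}\Delta\varphi\,dm=+\infty .
\end{equation}
Conversely, if \eqref{flux} holds and $\Delta\varphi\in B_2(\mathbb R^2)$, then $S$ is compact.
\end{theorem}

\begin{proof}
\emph{Necessity.} Suppose that $S$ exists and that $\nu_1(a)\le M$. We construct a unit vector $f$, supported in $B(a,1)$, with $\|Sf\|_\varphi$ bounded below in terms of $M$ only.

Choose $h$ holomorphic in $B(a,1)$ such that $\operatorname{Re}h$ solves the Dirichlet problem with boundary values $\varphi$. Then $p=\varphi-\operatorname{Re}h\le0$ by the maximum principle. Let $P(t)$ be the mean of $p$ on the circle $|z-a|=t$. We have $P(1)=0$, and $2\pi tP'(t)=\nu_t(a)\le M$ by Green's formula. Hence $P(t)\ge\frac M{2\pi}\log t$ for $0<t<1$.

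Fix $\chi\in\mathcal C_0^\infty(B(0,1))$ with $\chi=1$ on $B(0,\frac12)$, and put $v(z)=\chi(z-a)e^{-h(z)}$. Since $|e^{-h}|e^\varphi=e^p\le1$,
$$\|\dbar v\|_{-\varphi}\le\|\dbar\chi\|_{L^2}.$$
Jensen's inequality on each circle gives
$$\|v\|_{-\varphi}^2\ge2\pi\int_0^{1/2}e^{2P(t)}\,t\,dt\ge2\pi\int_0^{1/2}t^{1+M/\pi}\,dt=:c_M^2 .$$
The function $f=\overline v\,e^{2\varphi}/\|v\|_{-\varphi}$ has $\|f\|_\varphi=1$, and
$$c_M\le\|v\|_{-\varphi}=\int fv\,dm=-\int Sf\;\frac{\partial v}{\partial\overline z}\,dm\le\|Sf\|_\varphi\,\|\dbar\chi\|_{L^2}.$$
If \eqref{flux} fails, then for some $M$ there are infinitely many disjoint discs $B(a_j,1)$ with $\nu_1(a_j)\le M$. The corresponding functions $f_j$ are orthonormal, while $\|Sf_j\|_\varphi$ stays away from $0$. So $S$ is not compact.

\medskip
\emph{Sufficiency.} Put $\theta=(1-\frac1{4K^2})^{1/2}$. The annulus $B(z,r)\setminus B(z,\theta r)$ has the fraction $1-\theta^2$ of the area of $B(z,r)$. So the Cauchy--Schwarz inequality and \eqref{B2} give
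$$\nu_r-\nu_{\theta r}\le K(1-\theta^2)^{1/2}\,\nu_r=\tfrac12\nu_r .$$
Thus for each $r=\theta^j$, $j\in\mathbb N$, we have $\nu_r\ge2^{-j}\nu_1$. By \eqref{flux}, the positive continuous function $A_rV$ tends to $+\infty$ at infinity.

For such an $r$ take
$$W=\frac V{1+r^2V}.$$
Then $0\le W\le\min(V,r^{-2})$, so $k_r*W\le\frac18$. Since $V^2=W\,(V+r^2V^2)$, the Cauchy--Schwarz inequality and \eqref{B2} give
$$(A_rV)^2\le A_rW\cdot\big(A_rV+K^2r^2(A_rV)^2\big),$$
that is,
$$A_rW\ge\frac{A_rV}{1+K^2r^2A_rV}.$$
The right side is continuous and positive, and it tends to $(Kr)^{-2}$ at infinity. Lemma \ref{average} now gives $\psi$ with
$$|\psi|\le\frac98,\qquad \lambda_{\varphi+\psi}>0,\qquad \liminf_{|z|\to\infty}\lambda_{\varphi+\psi}(z)\ge\frac1{8K^2r^2}.$$
As $r$ can be taken arbitrarily small, Proposition \ref{crit} applies.
\end{proof}

\begin{rem}
Another choice of $W$ gives the extension in \cite[Theorem 1.3]{MO}, for $\mathcal C^2$ weights. Assume \eqref{flux}, and replace \eqref{B2} by the doubling condition $\nu_{2t}\le D\nu_t$ for all $t>0$. Then each $\nu_r$ is positive and continuous, and tends to $+\infty$ at infinity.

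We need the standard reverse doubling property (compare \cite[Lemma 2.1]{Ch}). If $|z'-z|=2t$, then $B(z',t)\subset B(z,3t)\setminus B(z,t)$ and $B(z,t)\subset B(z',4t)$. Hence $\nu_{3t}\ge(1+D^{-2})\nu_t$. Summing over the intervals $[3^{-j-1}r,3^{-j}r]$, we obtain
$$k_r*V\le\frac1{2\pi}\int_0^r\nu_t\,\frac{dt}t\le(1+D^2)\,\nu_r .$$
Take $W=V/(1+\nu_r)$. On $B(z,r)$ the function $1+\nu_r$ is within a factor $D$ of its value at $z$. Therefore
$$k_r*W\le D(1+D^2),\qquad A_rW\ge\frac1{\pi Dr^2}\,\frac{\nu_r}{1+\nu_r}.$$
Lemma \ref{average} and Proposition \ref{crit} again show that $S$ is compact.
\end{rem}

\section{The case of several complex variables}

Under the hypothesis on the Levi matrix, a single change of the weight is enough.

\begin{theorem}\label{several}
Let $\varphi$ be a plurisubharmonic $\mathcal C^2$-function on $\C^n$ with
$$\lim_{|z|\to\infty}\lambda_\varphi(z)=+\infty .$$
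Then $S$ is compact.
\end{theorem}

\begin{proof}
Choose $R$ such that $\lambda_\varphi\ge1$ for $|z|\ge R$, and a real function $\eta\in\mathcal C_0^\infty(\C^n)$ equal to $|z|^2$ for $|z|\le R$. Put $\psi=\varepsilon\eta$, with $\varepsilon>0$ so small that $\lambda_\psi\ge-\frac12$ everywhere. Then $\lambda_{\varphi+\psi}\ge\varepsilon$ for $|z|\le R$, and $\lambda_{\varphi+\psi}\ge\lambda_\varphi-\frac12\ge\frac12$ for $|z|\ge R$. In particular $\lambda_{\varphi+\psi}$ is positive and tends to $+\infty$. So the hypothesis of Proposition \ref{crit} holds, with this $\psi$ for every $M$.
\end{proof}

\begin{rem}
The earlier proofs also give compactness of the $\dbar$-Neumann operator $N$ on $(0,1)$-forms, and so does this one. H\"ormander's theorem holds for closed $(0,2)$-forms as well, and yields a canonical solution operator $S_2$ on them. In the proof of Proposition \ref{crit} only the local $H^1$ bound changes. A form $u=\sum u_k\,d\overline z_k$ orthogonal to $\ker\dbar$ satisfies
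$$\sum_k\frac{\partial u_k}{\partial z_k}=2\sum_k\frac{\partial\varphi}{\partial z_k}\,u_k ,$$
and for compactly supported $(0,1)$-forms $w$ Plancherel's identity reads
$$\tfrac14\|\nabla w\|_{L^2}^2=\|\dbar w\|_{L^2}^2+\Big\|\sum_k\frac{\partial w_k}{\partial z_k}\Big\|_{L^2}^2 .$$
So $\chi u_j$ is again bounded in $H^1$, and $S_2$ is compact. Extend $S$ and $S_2$ by $0$ on the orthogonal complements of the closed forms. The standard formula $N=S^*S+S_2S_2^*$ (see \cite[Section 4]{GaHa}) then shows that $N$ is compact.
\end{rem}

\end{document}
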